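# A short proof of Butler's theorem on integrable geodesic flows on 3-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butler proved that if the geodesic flow of a closed $C^2$ Finsler 3-manifold is completely integrable, with a tamely embedded polyhedron as singular set, then the fundamental group has a finite-index polycyclic subgroup of step length at most 4. We give a short, self-contained proof. We extend the torus fibration continuously over the singular set by sending that set to infinity, and then take a Lebesgue number. This removes the refinement of the fibration, the triangulation theorem for fibre bundles and the path groupoid used in the original proof. A short supplement lowers the step length to the optimal value 3.

## 1. Introduction

### The theorem

Let $\Sigma$ be a closed connected 3-manifold with a $C^2$ Finsler metric. Neither orientability nor reversibility is assumed. Let $\phi_t$ be the geodesic flow on the unit sphere bundle $M=S\Sigma$.

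If $\phi_t$ is *3-semisimple* in the sense of Butler [4], then $M=L\sqcup\Gamma$, where:

- **(a)** $L$ is open and dense, and there is a locally trivial bundle $f:L\to B$ whose fibres are $\phi_t$-invariant 3-tori. The base $B$ is a surface without boundary, possibly noncompact or disconnected.
- **(b)** The *singular set* $\Gamma$ is a tamely embedded polyhedron, that is, a subcomplex of some triangulation of $M$.

Butler's definition also requires that $f$ be $C^1$ and that the flow be linear in angle-action charts. We use only (a) and (b).

A group $H$ is *polycyclic of step length at most $c$* if there is a chain $1=H_0\lhd\dots\lhd H_c=H$ with cyclic quotients. The trivial group counts as cyclic.

**Theorem 1** (Butler [4, Theorem 1]). *If the geodesic flow is 3-semisimple, then $\pi_1(\Sigma)$ contains a finite-index polycyclic subgroup of step length at most 4.*

### Previous work

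Kozlov [8] showed that a closed orientable surface with an analytically integrable geodesic flow has genus at most one. Taimanov [12] proved in all dimensions that $\pi_1$ is virtually abelian if the flow is *geometrically simple*. That condition requires the base of the torus fibration to be a finite disjoint union of balls, and it holds in the analytic case. The examples of Butler [3] and Bolsinov–Taimanov [1] show that the conclusion fails for smooth integrals.

Theorem 1 puts no condition on the base. The only proof I know is the one in [4]. The theorem is quoted from there in [2], and the same method is used again in [5]. That proof has two parts.

1. **Refinement** [4, Lemma 18]. One studies the ends of $L$, identifies $B$ with a punctured closed surface, and triangulates that surface. The preimage of the 1-skeleton is added to $\Gamma$, which cuts the base into discs and annuli. To show that the enlarged singular set is still tame, one invokes Putz's triangulation theorem for fibre bundles [10].
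2. **Taimanov's argument** [4, Lemma 15]. One builds a groupoid of broken orbits in the complement of the enlarged singular set. A lemma on coverings of groups by cosets then shows that one of its vertex groups has finite-index image in $\pi_1(\Sigma)$.

### What is new

The contribution of this note is a proof of Theorem 1 that uses neither of these two results. It rests on two observations.

- The map $f$ extends continuously from $M$ to the one-point compactification of $B$. So in a fine triangulation of $M$, any two open simplices of $L$ that meet a common torus lie over a single open set with cyclic fundamental group. These open sets may overlap arbitrarily. Nothing is cut, $\Gamma$ is never enlarged, and $f$ need not be simplicial.
- For a fixed pair of lifted simplices $\sigma,\tau$, the deck transformations $g$ for which an orbit meets both $\sigma$ and $g\tau$ lie in a single coset of a polycyclic group. No paths need to be concatenated.

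Two ideas are inherited. Combining the Hopf–Rinow theorem and the density of $L$ with a covering by cosets is due to Taimanov [12]. Reducing to pieces of the base with cyclic fundamental group is due to Butler [4]. The converse and the higher-dimensional results of [4] are separate statements and are not treated here.

### Background used

Besides covering spaces and the usual exact sequences, we use the following textbook facts.

- **Hopf–Rinow**, in the same form as in [4, §2.1]. Every nontrivial element of $\pi_1(\Sigma)$ is represented by a geodesic loop at the base point. Equivalently, in the universal cover a point $q$ is joined by a geodesic to each of its translates $gq$.
- **Surfaces.** Every compact subset of a connected surface lies in a compact connected subsurface. The fundamental group of a connected noncompact surface is free [11, §4.2.2].

Homology has integer coefficients throughout.

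## 2. Two classical lemmas

Both lemmas are well known. We prove them to keep the argument self-contained.

**Lemma 2** (B. H. Neumann [9, Lemma 4.1]). *If a group $G$ is a finite union of left cosets of subgroups $H_1,\dots,H_r$, with several cosets of each allowed, then some $H_i$ has finite index.*

*Proof.* Induct on $r$, the case $r=1$ being clear. If $H_r$ has infinite index, some coset $xH_r$ does not occur in the union. It is disjoint from the cosets of $H_r$ that do occur, so it is covered by finitely many cosets of $H_1,\dots,H_{r-1}$. By left translation, so is every coset of $H_r$. Hence so is $G$, and the induction hypothesis applies. ∎

**Lemma 3.** *Let $B$ be a surface without boundary such that $H_0(B)$ and $H_1(B)$ are finitely generated. Then there is a compact set $S\subset B$ such that every component of $B\setminus S$ has cyclic fundamental group.*

*Proof.* We may assume that $B$ is connected. Choose a compact connected subsurface $S$ containing loops that generate $H_1(B)$. The exact sequence of the pair gives $H_1(B,S)=0$.

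A component of $B\setminus S$ is the interior of a connected surface $E$ whose boundary is a nonempty union of circles of $\partial S$. By excision, $H_1(E,\partial E)=0$. Thus $H_0(\partial E)\to H_0(E)$ is injective, so $\partial E$ is a single circle. Also $H_1(\partial E)\to H_1(E)$ is onto, so $H_1(E)$ is cyclic. The group $\pi_1(\operatorname{int}E)\cong\pi_1(E)$ is free with cyclic abelianization, so it is cyclic. ∎

## 3. Proof of Theorem 1

### Step 1. Choose a fine triangulation

Triangulate $M$ as in (b). Each open simplex lies either in $\Gamma$ or in $L$. After one barycentric subdivision, every simplex with all its vertices in $\Gamma$ lies in $\Gamma$. Then $L$ deformation retracts onto the finite subcomplex spanned by the remaining vertices: shrink to zero the barycentric coordinates at the vertices of $\Gamma$, and renormalize.

So $H_0(L)$ and $H_1(L)$ are finitely generated. The bundle $f$ has connected fibres, so it is onto on $H_0$ and $H_1$. Hence Lemma 3 applies to $B$. Let $S$ be the compact set it provides.

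The one-point compactification $B^+=B\cup\{\infty\}$ is compact and metrizable. Fix a metric on it. A bundle with compact fibre is a proper map, so setting $f=\infty$ on $\Gamma$ gives a continuous extension
$$f:M\to B^+ .$$

The open discs in $B$, together with $B^+\setminus S$, form an open cover of $B^+$. Choose $\varepsilon>0$ so that every set of diameter less than $2\varepsilon$ lies in a member of this cover. By uniform continuity, we can subdivide the triangulation until $\operatorname{diam}f(\sigma)<\varepsilon$ for every simplex $\sigma$. We then have:

> **(∗)** If $\sigma,\tau$ are open simplices in $L$ and $f(\sigma)\cap f(\tau)\neq\emptyset$, then $f(\sigma)\cup f(\tau)$ lies in a connected open set $D\subset B$ with cyclic fundamental group.

Indeed, $f(\sigma)\cup f(\tau)$ is a connected subset of $B$ of diameter less than $2\varepsilon$. So it lies in a disc or in a component of $B\setminus S$.

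### Step 2. Cover the group by finitely many sets

Let $G\cong\pi_1(\Sigma)$ be the deck group of the universal cover $\tilde\Sigma$. Put $\tilde M=S\tilde\Sigma$, so that $p:\tilde M\to M$ is a regular covering with group $G$. Lift the triangulation and the flow to $\tilde M$, and write $\tilde\phi_t$ for the lifted flow.

The set $\tilde L=p^{-1}(L)$ is dense. Both $\tilde L$ and the map $F=f\circ p$ are invariant under $G$ and under the flow.

Fix $q\in\tilde\Sigma$ and a relatively compact open set $V\subset\tilde M$ containing the unit sphere at $q$. Only finitely many open simplices meet $V$. Let $\sigma_1,\dots,\sigma_m$ be those among them that lie in $\tilde L$, and put
$$G_{ij}=\{\,g\in G:\ \text{some orbit of }\tilde\phi\text{ meets both }\sigma_i\text{ and }g\sigma_j\,\}.$$

We claim that $G=\bigcup_{i,j}G_{ij}$. Given $g\in G$, Hopf–Rinow provides a geodesic from $q$ to $gq$, of length $\ell\ge 0$ say. So the open set $V\cap\tilde\phi_{-\ell}(gV)$ is nonempty, and it therefore contains a point $v\in\tilde L$. Both $v$ and $g^{-1}\tilde\phi_\ell(v)$ lie in $V\cap\tilde L$. Hence $v\in\sigma_i$ and $\tilde\phi_\ell(v)\in g\sigma_j$ for some $i,j$, which proves the claim.

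### Step 3. Each of these sets lies in one coset of a polycyclic group

Fix $i,j$ with $G_{ij}\neq\emptyset$. The invariance of $F$ gives $F(\sigma_i)\cap F(\sigma_j)\ne\emptyset$. Apply (∗) to $p(\sigma_i)$ and $p(\sigma_j)$ to obtain a set $D$. The group $G$ permutes the components of $F^{-1}(D)$. Let $C$ and $C'$ be the components containing $\sigma_i$ and $\sigma_j$ respectively, and let $H_{ij}$ be the stabilizer of $C'$.

Let $g\in G_{ij}$, and take an orbit meeting $\sigma_i$ and $g\sigma_j$. Since $F$ is constant on this orbit, the orbit is a connected subset of $F^{-1}(D)$. It meets both $C$ and $gC'$, so
$$gC'=C .$$
As $C$ and $C'$ do not depend on $g$, the set $G_{ij}$ lies in a single left coset of $H_{ij}$.

The map $p:C'\to f^{-1}(D)$ is a connected regular covering with group $H_{ij}$. So $H_{ij}$ is a quotient of the middle term of the exact sequence
$$\mathbb Z^3=\pi_1(T^3)\longrightarrow\pi_1\big(f^{-1}(D)\big)\longrightarrow\pi_1(D)\longrightarrow1 .$$
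The image $A_{ij}$ of $\mathbb Z^3$ in $H_{ij}$ is therefore normal, abelian and generated by three elements, and $H_{ij}/A_{ij}$ is cyclic. Thus $H_{ij}$ is polycyclic of step length at most 4.

By Steps 2 and 3, $G$ is a finite union of left cosets of the groups $H_{ij}$. By Lemma 2, one of these groups has finite index. ∎

## 4. Complements

This section is not needed for Theorem 1.

### The optimal step length

The next statement can also be deduced from Theorem 1 and the classification of solvable 3-manifold groups by Evans and Moser [6]. The proof below uses no such classification.

**Proposition 4.** *In Theorem 1 the bound 4 can be replaced by 3, but not by 2.*

*Proof.* Let $H=H_{ij}$ have finite index in $G$, and put $A=A_{ij}$. For a suitable base point, $A$ is the image of $\pi_1(T)$ under the footpoint projection $T\to\Sigma$, where $T$ is a fibre of $f$.

Suppose that $A$ has rank at most 2. Let $n$ be the order of its torsion subgroup, and let $A_0=\{a^n:a\in A\}$. Then $A_0$ is free abelian of rank at most 2, has finite index in $A$, and is normal in $H$. Choose $h\in H$ whose class generates $H/A$. The subgroup $A_0\langle h\rangle$ has finite index in $H=A\langle h\rangle$ and has step length at most 3.

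Suppose instead that $A$ has rank 3. Then $\pi_1(T)\to A$ is an isomorphism. So the footpoint projection lifts to a map $u:T\to\Sigma_A=A\backslash\tilde\Sigma$ that is an isomorphism on $\pi_1$. Since $T$ is aspherical, the inverse isomorphism is induced by a map $w:\Sigma_A\to T$, and $w\circ u$ is homotopic to the identity [7, Proposition 1B.9]. Hence $H_3(\Sigma_A)\neq0$, which forces the connected 3-manifold $\Sigma_A$ to be compact. So $A\cong\mathbb Z^3$ itself has finite index in $G$.

Finally, the geodesic flow of a flat 3-torus is 3-semisimple, with $B=S^2$ and $\Gamma=\emptyset$. Every finite-index subgroup of $\mathbb Z^3$ needs three generators, so none has step length at most 2. ∎

### The meaning of tameness

Condition (b) was used for two purposes. It showed that $H_0(L)$ and $H_1(L)$ are finitely generated, and it gave a cover of $L$ by finitely many arbitrarily small cells.

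Both remain available if one assumes only that $\Gamma$ is a subcomplex of a triangulated compact neighbourhood $N$ of $\Gamma$. After subdividing $N$, the deformation in Step 1 extends by the identity and pushes the manifold $L$ into a compact subset of itself. This gives finite generation. For the cells, take the open simplices in $N\setminus\Gamma$ together with finitely many small balls in $L$ that cover $M\setminus\operatorname{int}N$. The rest of the proof is unchanged.
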